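\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title{Totally acyclic complexes over nowhere Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative noetherian ring of finite Krull dimension is Gorenstein exactly when all its acyclic complexes of projective modules are totally acyclic. We show that, without the noetherian hypothesis, this condition need not make the ring Gorenstein at even one prime. We give first (Theorem 1) a general construction of commutative rings over which every acyclic complex of projective modules is totally acyclic. We use it to prove (Theorem 2) that a commutative ring of Krull dimension zero can have this property although none of its local rings has it. Such a ring has a Gorenstein projective module whose localization at every prime has infinite Gorenstein projective dimension (Corollary 1). Then we show (Theorem 3, Corollary 2) that every unmixed local ring with a dualizing complex is a localization of a commutative ring with the property. So over commutative rings the projective total acyclicity condition implies neither the flat nor the injective one.\\
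In the last part of the paper we prove that the condition does localize over rings of cardinality less than $\aleph_\omega$ (Proposition 3), and that this bound is sharp (Theorem 4).
\end{abstract}
\maketitle

\section{introduction}

Gorenstein homological algebra replaces the projective, injective and flat modules by the cycles of certain doubly infinite complexes. These complexes have to be acyclic, and they have to stay acyclic under a family of test functors. Over a Gorenstein ring the second requirement follows from the first. A basic question in the subject is how much of the Gorenstein property can be recovered from this fact.

All rings in this paper are commutative. An acyclic complex $P$ of projective modules is \emph{totally acyclic} if $\Hom(P,Y)$ is acyclic for each projective module $Y$, and the cycles of such complexes are the \emph{Gorenstein projective} modules. An acyclic complex $J$ of injective modules is totally acyclic if $\Hom(E,J)$ is acyclic for each injective module $E$. An acyclic complex $F$ of flat modules is \emph{F-totally acyclic} if $E\otimes F$ is acyclic for each injective module $E$. We consider three conditions on a ring:

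\smallskip\noindent
(P) Every acyclic complex of projective modules is totally acyclic.\\
(F) Every acyclic complex of flat modules is F-totally acyclic.\\
(I) Every acyclic complex of injective modules is totally acyclic.
\smallskip

Iyengar and Krause \cite{IK} proved that, for a noetherian ring with a dualizing complex, (P) and (I) are both equivalent to the ring being Gorenstein. For arbitrary noetherian rings the same conclusion was obtained for (F) by Murfet and Salarian \cite{MS} and for (I) by Christensen and Kato \cite{CK}. Estrada, Fu and Iacob \cite[Corollary 2]{EFI} showed that all three conditions, and six others, characterize the Gorenstein rings among the noetherian rings of finite Krull dimension. They also began the study of these conditions over general rings.

One always has (I) $\Rightarrow$ (F) $\Rightarrow$ (P), and Wang, Li, Hu and Zhu \cite{WLHZ} asked whether (P) implies (F). Recently C.~Zhang \cite{Zhang} found a commutative ring with a Gorenstein projective module that is not Gorenstein flat. X.~Zhang and Dai \cite{ZD} gave a noncommutative noetherian example. These papers construct particular totally acyclic complexes, whereas (P) concerns all acyclic complexes. In fact both rings are free over $k[u,v]/(u,v)^2$, and this prevents them from satisfying (P) (see Lemma 5).

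Condition (F) passes to localizations, so it forces every noetherian local ring $R_\p$ to be Gorenstein. Our main result shows that (P) can hold over $R$ and fail at every prime.

\medskip\noindent
\textbf{Theorem 2.} Let $k$ be a field. There is a nonzero commutative $k$-algebra $R$ of Krull dimension zero with the following properties:\\
1. $R$ satisfies (P).\\
2. For every prime ideal $\p$, the ring $R_\p$ satisfies none of (P), (F), (I).\\
3. For every prime ideal $\p$ there is a finitely presented $R_\p$-module $N$ such that $\Ext^n_{R_\p}(N,R_\p)\neq0$ for all $n\ge0$.
\medskip

One can also prescribe a noetherian localization, and it need not be Cohen--Macaulay. Theorem 3 shows that the degree zero part of any graded Gorenstein ring of finite Krull dimension occurs. This gives:

\medskip\noindent
\textbf{Corollary 2.} Let $B$ be a Cohen--Macaulay ring of finite Krull dimension with a canonical module, or an unmixed noetherian local ring with a dualizing complex. Then $B$ is a localization of a ring $R$ that satisfies (P). If $B$ is not Gorenstein, then $R$ satisfies neither (F) nor (I). If $B$ is of the first kind and $2$ is invertible in $B$, then $R$ can be chosen with all its local rings noetherian.
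\medskip

Our rings are necessarily large. We prove (Proposition 3) that (P) localizes over every ring of cardinality less than $\aleph_\omega$. Theorem 4 gives a ring $R_\kappa$ of each infinite cardinality $\kappa$ which satisfies (P) if and only if $\kappa\ge\aleph_\omega$. We do not decide whether (F) implies (I) for commutative rings.

The proofs rest on a descent result (Proposition 1). It says that (P) descends along a split ring extension $R\subseteq\Lambda$, provided that the failure of flatness is invisible to the free $\Lambda$-modules. We take $R$ to be the degree zero part of a graded ring $\Lambda$ that is a flat direct limit of Gorenstein rings. Both rings are spread out over a Cantor cube, and each graded piece of $\Lambda$ is flat over $R$ away from finitely many points. The points are invisible by a vanishing theorem (Proposition 2). That theorem is a variant of one of Dicks, Kropholler, Leary and Thomas \cite[Corollary 6.9]{DKLT}, and its proof follows the pattern of \cite[Lemma 2.1]{ZD}. We learned the use of such vanishing in Gorenstein homological algebra from \cite{Zhang}.

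\section{preliminaries}

Rings are commutative with unit, and so are graded rings, with no sign rule. A \emph{Gorenstein ring} is a noetherian ring whose local rings have finite self injective dimension. A \emph{localization} is a ring of fractions with respect to a multiplicative set. Complexes are indexed homologically. From now on an unadorned tensor product is taken over $\Z$.

Condition (I) implies (F). Indeed, if $F$ is an acyclic complex of flat modules then its character complex $F^+$ is an acyclic complex of injective modules, and $\Hom_R(E,F^+)\cong(E\otimes_RF)^+$. We will use the following known results.

\smallskip\noindent
(a) (\v Saroch and \v S\v tov\'\i\v cek \cite[Theorem 4.4]{SS}.) If $P$ is an F-totally acyclic complex of projective $R$-modules, then $\Hom_R(P,Y)$ is acyclic for every flat module $Y$. So (F) implies (P).

\smallskip\noindent
(b) (Iyengar and Krause \cite[5.5]{IK}.) A noetherian ring that has a dualizing complex and satisfies (P) is Gorenstein.

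\smallskip\noindent
(c) (Neeman \cite[Proposition 8.1 and Theorem 8.6]{Neeman}.) For every complex $T$ of flat modules there is a morphism $P\to T$, with $P$ a complex of projective modules, whose cone is acyclic with flat cycles. An acyclic complex of projective modules with flat cycles is contractible.

\smallskip\noindent
(d) (Iwanaga, see \cite[Section 9.1]{EJ}.) Over a Gorenstein ring of finite Krull dimension every injective module has finite flat dimension.

\smallskip\noindent
(e) (See \cite[Theorem 3.3.6]{BH} and its proof.) If $B$ is Cohen--Macaulay with canonical module $\omega$, then the trivial extension $B\ltimes\omega$ is Gorenstein.

\begin{lemma}
If $R$ satisfies (F), then so does every localization $R'$ of $R$.
\end{lemma}

\begin{proof}
Flat $R'$-modules are flat over $R$, and injective $R'$-modules are injective over $R$. The tensor products of two $R'$-modules over $R$ and over $R'$ agree.
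\end{proof}

\begin{lemma}
Let $R'$ be a localization of $R$, and let $T$ be an acyclic complex of projective $R'$-modules. There is an acyclic complex $P$ of projective $R$-modules such that $R'\otimes_RP$ is homotopy equivalent to $T$.
\end{lemma}

\begin{proof}
The terms of $T$ are flat over $R$, so (c) gives a morphism $P\to T$ whose cone is acyclic with flat cycles. In particular $P$ is acyclic. The cone of $R'\otimes_RP\to T$ is the localization of this cone. It is an acyclic complex of projective $R'$-modules with flat cycles, so it is contractible by (c).
\end{proof}

\begin{definition}
A ring $\Lambda$ is ind-Gorenstein if it is the direct limit of a directed system of Gorenstein rings $\Lambda_i$ of finite Krull dimension, and $\Lambda$ is flat over each $\Lambda_i$.
\end{definition}

\begin{lemma}
An ind-Gorenstein ring $\Lambda$ satisfies (F), and hence (P).
\end{lemma}

\begin{proof}
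Let $F$ be an acyclic complex of flat $\Lambda$-modules and $E$ an injective $\Lambda$-module. Since $\Lambda$ is flat over $\Lambda_i$, the terms of $F$ are flat over $\Lambda_i$ and $E$ is injective over $\Lambda_i$. By (d), $E$ has finite flat dimension over $\Lambda_i$, and induction on this dimension shows that $E\otimes_{\Lambda_i}F$ is acyclic. So $E\otimes_\Lambda F=\varinjlim E\otimes_{\Lambda_i}F$ is acyclic.
\end{proof}

\section{negligible modules}

In this section we prove a descent result for (P) (Proposition 1). Then we describe the modules to which it will be applied (Proposition 2).

\begin{definition}
A $\Lambda$-module $N$ is negligible if $\Ext^n_\Lambda(N,Y)=0$ for all $n\ge0$ and all free $\Lambda$-modules $Y$.
\end{definition}

A direct sum of negligible modules is negligible.

\begin{proposition}
Let $R$ be a subring of $\Lambda$. Assume that:\\
1. $\Lambda$ satisfies (P).\\
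2. $R$ is a direct summand of $\Lambda$ as an $R$-module.\\
3. For every acyclic complex $P$ of projective $R$-modules, the homology modules of $\Lambda\otimes_RP$ are negligible.\\
Then $R$ satisfies (P).
\end{proposition}

\begin{proof}
Let $P$ be an acyclic complex of projective $R$-modules, and put $Q=\Lambda\otimes_RP$. By (2), each projective $R$-module is a direct summand, over $R$, of a free $\Lambda$-module $Y$. So it suffices to show that $\Hom_R(P,Y)\cong\Hom_\Lambda(Q,Y)$ is acyclic.

Take a quasi-isomorphism $Q'\to Q$ with $Q'$ a DG-projective complex. Its cone is an acyclic complex of projective $\Lambda$-modules, so it is totally acyclic by (1). Hence $\Hom_\Lambda(Q,Y)\to\Hom_\Lambda(Q',Y)$ is a quasi-isomorphism. It remains to prove that $\Hom_{D(\Lambda)}(Q,Y[n])=0$ for every integer $n$, where $D(\Lambda)$ is the derived category and $Y[n]$ is $Y$ placed in degree $n$.

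This group does not change if we replace $Q$ by its good truncation $U=\tau_{\le n}Q$. The complex $U$ is the increasing union of its subcomplexes $U^m=\tau_{\ge-m}U$, $m\ge0$. Each $U^m$ has only finitely many nonzero homology modules, and they are negligible by (3). Thus $\RHom_\Lambda(U^m,Y)=0$. The telescope sequence
\[
0\to\bigoplus_mU^m\to\bigoplus_mU^m\to U\to0
\]
now gives $\RHom_\Lambda(U,Y)=0$.
\end{proof}

An infinite tensor product of rings means the direct limit of the finite tensor products.

\begin{proposition}
Let $\kappa\ge\aleph_\omega$ be a cardinal. For each $\alpha<\kappa$ let $A_\alpha$ be a ring with an idempotent $e_\alpha$ and a ring homomorphism $\pi_\alpha\colon A_\alpha\to\Z$ such that $\pi_\alpha(e_\alpha)=1$. Let $G$ be any ring, and let $\Lambda=G\otimes\bigotimes_{\alpha<\kappa}A_\alpha$. Then every $\Lambda$-module annihilated by all the $e_\alpha$ is negligible.
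\end{proposition}

\begin{proof}
Let $I$ be the ideal generated by the $e_\alpha$, and let $Y$ be a free $\Lambda$-module. For a $\Lambda/I$-module $N$ we have
\[
\RHom_\Lambda(N,Y)\cong\RHom_{\Lambda/I}(N,\RHom_\Lambda(\Lambda/I,Y)).
\]
So we only need to show that $\Ext^n_\Lambda(\Lambda/I,Y)=0$ for all $n\ge0$.

For a finite set $J\subseteq\kappa$, the tensor product over $\Lambda$ of the split monomorphisms $\Lambda e_\alpha\to\Lambda$, $\alpha\in J$, is a projective resolution of $\Lambda/(e_\alpha:\alpha\in J)$. The union of these complexes is a projective resolution $K$ of $\Lambda/I$, with
\[
K_n=\bigoplus_{\alpha_1<\dots<\alpha_n}\Lambda e_{\alpha_1}\cdots e_{\alpha_n}.
\]
For any $J\subseteq\kappa$ let $C^n(J)$ be the group of alternating functions $z\colon J^n\to Y$ such that $z(\alpha_1,\dots,\alpha_n)\in e_{\alpha_1}\cdots e_{\alpha_n}Y$. In particular $C^0(J)=Y$, and we put $C^n(J)=0$ for $n<0$. Define
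\[
(\delta z)(\alpha_0,\dots,\alpha_n)=e_{\alpha_0}\cdots e_{\alpha_n}\sum_{j=0}^n(-1)^jz(\alpha_0,\dots,\widehat{\alpha_j},\dots,\alpha_n).
\]
Then $C(\kappa)=\Hom_\Lambda(K,Y)$. Since $\kappa\ge\aleph_n$ for every $n$, it is enough to prove:
\begin{equation}
H^n(C(J))=0\quad\text{whenever }|J|\ge\aleph_n.\tag{$*$}
\end{equation}

For $\beta<\kappa$, the composite $A_\beta\xrightarrow{\pi_\beta}\Z\to A_\beta$ induces a ring endomorphism of $\Lambda$. Applying it to the coordinates in a fixed basis of $Y$, we get an additive map $\rho_\beta\colon Y\to Y$. For $f\in Y$ and $\alpha\ne\beta$ we have
\[
\rho_\beta(e_\beta f)=\rho_\beta(f),\qquad\rho_\beta(e_\alpha f)=e_\alpha\rho_\beta(f).
\]
Each $f$ involves only finitely many tensor factors, so $\rho_\beta(f)=f$ for all but finitely many $\beta$.

We prove $(*)$ by induction on $n$. Let $J$ be infinite and $z\in C^0(J)$ a cocycle, so that $e_\beta z=0$ for all $\beta\in J$. Choose $\beta\in J$ with $\rho_\beta(z)=z$. Then $z=\rho_\beta(e_\beta z)=0$.

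Now let $n\ge1$, let $\mu=|J|\ge\aleph_n$, and let $z\in C^n(J)$ be a cocycle. We show first that $z$ restricts to a coboundary on each infinite $J'\subseteq J$ with $|J'|<\mu$. The function $z$ takes at most $|J'|$ values on $(J')^n$, so there is $\beta\in J\setminus J'$ such that $\rho_\beta$ fixes all of them. Define $w\in C^{n-1}(J')$ by
\[
w(\alpha_1,\dots,\alpha_{n-1})=\rho_\beta\bigl(z(\beta,\alpha_1,\dots,\alpha_{n-1})\bigr).
\]
For $\alpha_1,\dots,\alpha_n\in J'$, apply $\rho_\beta$ to the equation $(\delta z)(\beta,\alpha_1,\dots,\alpha_n)=0$. The result is $z(\alpha_1,\dots,\alpha_n)=(\delta w)(\alpha_1,\dots,\alpha_n)$, as claimed.

Write $J$ as the union of a continuous increasing chain $(J_\xi)_{\xi<\mu}$ with $\aleph_{n-1}\le|J_\xi|<\mu$. We construct $w_\xi\in C^{n-1}(J_\xi)$ with $\delta w_\xi=z|_{J_\xi}$, each extending the earlier ones. The previous paragraph provides $w_0$, and at limit ordinals we take unions. Given $w_\xi$, choose any $w\in C^{n-1}(J_{\xi+1})$ with $\delta w=z|_{J_{\xi+1}}$. Then $w|_{J_\xi}-w_\xi$ is a cocycle. By the induction hypothesis it equals $\delta c$ for some $c\in C^{n-2}(J_\xi)$. Extend $c$ by zero to $\tilde c\in C^{n-2}(J_{\xi+1})$, and put $w_{\xi+1}=w-\delta\tilde c$. The union of all the $w_\xi$ is a cochain on $J$ with coboundary $z$. This proves $(*)$.
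\end{proof}

\section{Rings over which acyclic complexes of projectives are totally acyclic}

All our examples come from one construction. Let $\kappa$ be an infinite cardinal and $X=\{0,1\}^\kappa$. Suppose that we are given:

\smallskip\noindent
1. an abelian group $H_x$, possibly zero, for each $x\in X$;\\
2. a ring $G$ graded by the group $H=\bigoplus_{x\in X}H_x$.
\smallskip

For $\alpha<\kappa$ and $i\in\{0,1\}$ put
\[
H_{\alpha,i}=\bigoplus_{x\in X,\ x_\alpha\ne i}H_x\subseteq H,\qquad A_\alpha=\Z[H_{\alpha,0}]\times\Z[H_{\alpha,1}].
\]
We grade $A_\alpha$ by $H$, giving a group element $h$ in either factor the degree $h$. With the total grading on the tensor product, define
\[
\Lambda=G\otimes\bigotimes_{\alpha<\kappa}A_\alpha=\bigoplus_{h\in H}\Lambda_h,\qquad R=\Lambda_0.
\]

The idempotents $\varepsilon_{\alpha,0}=(1,0)$ and $\varepsilon_{\alpha,1}=(0,1)$ of $A_\alpha$ have degree zero, so they belong to $R$. For $y\in X$ let $S_y\subseteq R$ be the multiplicative set generated by the $\varepsilon_{\alpha,y_\alpha}$, $\alpha<\kappa$. For an $R$-module $M$ write
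\[
M(y)=S_y^{-1}M=M\Big/\sum_{\alpha<\kappa}(1-\varepsilon_{\alpha,y_\alpha})M.
\]
A prime ideal $\p$ of $R$ contains exactly one of $\varepsilon_{\alpha,0}$, $\varepsilon_{\alpha,1}$ for each $\alpha$. So $\p$ is disjoint from $S_y$ for exactly one $y$, and $R_\p$ is a localization of this $R(y)$.

Passing from $\Lambda$ to $\Lambda(y)$ replaces each $A_\alpha$ by its factor $\Z[H_{\alpha,y_\alpha}]$. Let $\Pi_y=\bigoplus_{\alpha<\kappa}H_{\alpha,y_\alpha}$, and let $\deg\colon\Pi_y\to H$ be the sum of the inclusions. Then $\Lambda(y)$ is the group ring $G[\Pi_y]$, and
\begin{equation}\label{stalk}
R(y)=\bigoplus_{g\in\Pi_y}G_{-\deg g}\cdot g.
\end{equation}
The group $H_x$ is one of the summands of $H_{\alpha,y_\alpha}$ precisely when $x_\alpha\ne y_\alpha$. Therefore
\begin{equation}\label{image}
\deg(\Pi_y)=\bigoplus_{x\ne y}H_x.
\end{equation}

\begin{lemma}
Let $M$ be an $R$-module such that each element of $M$ has nonzero image in $M(y)$ for only finitely many $y\in X$. Then the natural map $M\to\bigoplus_{y\in X}M(y)$ is an isomorphism.
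\end{lemma}

\begin{proof}
An element of the kernel vanishes at every prime of $R$, so it is zero. For surjectivity let $m\in M$ and $y\in X$. For each of the finitely many $x\ne y$ at which $m$ is nonzero, choose $\alpha$ with $x_\alpha\ne y_\alpha$. Let $s$ be the product of the corresponding idempotents $\varepsilon_{\alpha,y_\alpha}$. Then $sm$ has the same image as $m$ in $M(y)$, and it has image zero in $M(x)$ for all $x\ne y$. Since $M\to M(y)$ is onto, the lemma follows.
\end{proof}

\begin{theorem}
If $\kappa\ge\aleph_\omega$ and $G$ is ind-Gorenstein, then every acyclic complex of projective $R$-modules is totally acyclic.
\end{theorem}

\begin{proof}
We check the three hypotheses of Proposition 1.

1. Write $G=\varinjlim G_i$ as in Definition 1. The ring $A=\bigotimes_\alpha A_\alpha$ is the direct limit of the rings
\[
A'=\bigotimes_{\alpha\in J}\bigl(\Z[H'_{\alpha,0}]\times\Z[H'_{\alpha,1}]\bigr),
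\]
where $J\subseteq\kappa$ is finite and $H'_{\alpha,j}\subseteq H_{\alpha,j}$ are finitely generated subgroups. A group ring is free over the group ring of a subgroup, so $A$ is flat over $A'$. Hence $\Lambda$ is the direct limit of the rings $G_i\otimes A'$, and it is flat over each of them.

The ring $G_i\otimes A'$ is a finite product of group rings of finitely generated abelian groups over $G_i$. Such a group ring is obtained from $G_i$ by finitely many extensions of the form $C\subseteq C[t,t^{-1}]$ or $C\subseteq C[t]/(t^m-1)$. So it is Gorenstein of finite Krull dimension. Thus $\Lambda$ is ind-Gorenstein, and it satisfies (P) by Lemma 3.

2. This holds because $R=\Lambda_0$.

3. Let $P$ be an acyclic complex of projective $R$-modules, let $n\in\Z$, and put $N=H_n(\Lambda\otimes_RP)$. As an $R$-module,
\[
N=\bigoplus_{h\in H}N_h,\qquad N_h=H_n(\Lambda_h\otimes_RP).
\]
Fix $h\in H$, and let $y\in X$ be such that the component of $h$ in $H_y$ is zero. By \eqref{image}, the ring $\Lambda(y)$ has a homogeneous unit of degree $h$. So $\Lambda_h(y)\cong R(y)$ as $R(y)$-modules, and
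\[
N_h(y)\cong H_n(R(y)\otimes_RP)=0.
\]
This applies to all but finitely many $y$, since $h$ has only finitely many nonzero components. Every element of $N$ lies in a finite sum of the $N_h$. So Lemma 4 gives an isomorphism $N\cong\bigoplus_yN(y)$, and it is $\Lambda$-linear.

The module $N(y)$ is annihilated by the idempotents $e_\alpha=1-\varepsilon_{\alpha,y_\alpha}$. Let $\pi_\alpha\colon A_\alpha\to\Z$ be the projection onto the factor $\Z[H_{\alpha,1-y_\alpha}]$, followed by the augmentation. Then $\pi_\alpha(e_\alpha)=1$, so $N(y)$ is negligible by Proposition 2. Therefore $N$ is negligible.
\end{proof}

By \eqref{stalk} and \eqref{image}, the ring $R(y)$ contains only those pieces of $G$ whose degree has zero component in $H_y$. So we can destroy the Gorenstein property at each point of $X$ separately. The next lemma detects this. The complex in its proof is the one used in \cite{Zhang}.

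\begin{lemma}
Let $k$ be a field, let $B=k[u,v]/(u,v)^2$, and let $R'$ be a nonzero flat $B$-algebra. Then:\\
1. There is an acyclic complex $T'$ of free $R'$-modules such that $\Hom_{R'}(T',R')$ has nonzero homology in every degree.\\
2. $\Ext^n_{R'}(R'/(u,v)R',R')\ne0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Since $B$ is artinian and local, $R'$ is a nonzero free $B$-module.

1. Let $L$ be the free $B$-module with basis $b_0,b_1,\dots$. Define $d\colon L\to L$ by $d(b_{2r})=ub_r$ and $d(b_{2r+1})=vb_r$. The kernel and the image of $d$ both equal $(u,v)L$. So the complex $T$ with all terms $L$ and all differentials $d$ is acyclic, and so is $T'=R'\otimes_BT$.

Let $f\colon L\to B$ send $b_0$ to $v$ and the other $b_r$ to $0$. Then $fd=0$. But $f$ is not of the form $gd$, because $gd(b_0)\in uB$. So $\Hom_B(T,B)$ has homology in every degree. This complex is a direct summand of $\Hom_B(T,R')\cong\Hom_{R'}(T',R')$.

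2. By flatness, $\Ext^n_{R'}(R'\otimes_Bk,R')\cong\Ext^n_B(k,R')$, and this has $\Ext^n_B(k,B)$ as a direct summand. The latter is nonzero for all $n\ge0$, because the artinian local ring $B$ is not Gorenstein.
\end{proof}

\begin{theorem}
Let $k$ be a field. There is a nonzero commutative $k$-algebra $R$ of Krull dimension zero with the following properties:\\
1. $R$ satisfies (P).\\
2. For every prime ideal $\p$, the ring $R_\p$ satisfies none of (P), (F), (I).\\
3. For every prime ideal $\p$ there is a finitely presented $R_\p$-module $N$ such that $\Ext^n_{R_\p}(N,R_\p)\neq0$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Let $\kappa=\aleph_\omega$, and let $H_x=\Z/2$ for every $x\in X$. Let $B=k[u,v]/(u,v)^2$ and $\omega=\Hom_k(B,k)$. For each $x\in X$ let $G^x$ be a copy of the Gorenstein algebra $B\ltimes\omega$, graded by $H_x$ with $B$ in degree $0$ and $\omega$ in degree $1$. Let $G$ be the tensor product over $k$ of all the $G^x$. It is graded by $H$. The finite tensor products of the $G^x$ are finite dimensional Gorenstein algebras, and $G$ is free over each of them. So $G$ is ind-Gorenstein, and $R=\Lambda_0$ satisfies (P) by Theorem 1.

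The ring $\Lambda$ is nonzero. Since $H$ is a torsion group, $\Lambda$ is a direct limit of finite dimensional $k$-algebras. So $R$ is integral over $k$ and has Krull dimension zero.

Fix $y\in X$ and write $G=G^y\otimes_kG'$, where $G'$ is the tensor product of the other factors. For $g\in\Pi_y$, the component of $\deg g$ in $H_y$ is zero by \eqref{image}. Hence $G_{-\deg g}=B\otimes_kG'_{-\deg g}$. By \eqref{stalk}, $R(y)$ is free over the copy of $B$ inside $G^y$. Each $R_\p$ is a localization of some $R(y)$, so it is a nonzero flat $B$-algebra. Lemma 5 now gives (3), and it shows that $R_\p$ does not satisfy (P). Since (I) $\Rightarrow$ (F) $\Rightarrow$ (P), we obtain (2).
\end{proof}

\begin{corollary}
The ring $R$ constructed in Theorem 2 has a Gorenstein projective module $M$ such that $M_\p$ has infinite Gorenstein projective dimension over $R_\p$ for every prime ideal $\p$.
\end{corollary}

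\begin{proof}
For each $\p$, Lemmas 5 and 2 give an acyclic complex $P^\p$ of projective $R$-modules such that $\Hom_{R_\p}((P^\p)_\p,R_\p)$ has homology in every degree. The direct sum $P$ of all the $P^\p$ is acyclic, hence totally acyclic. So $M=Z_0(P)$ is Gorenstein projective.

For $n\ge1$, the group $\Ext^n_{R_\p}(M_\p,R_\p)$ is a homology group of $\Hom_{R_\p}(P_\p,R_\p)$, so it is nonzero. If $M_\p$ had a finite resolution by Gorenstein projective modules, this group would vanish for large $n$.
\end{proof}

If we use only one point of $X$, we can prescribe the localization there.

\begin{theorem}
Let $G$ be a Gorenstein ring of finite Krull dimension, graded by an abelian group $H$. Then $G_0$ is a localization of a ring that satisfies (P).
\end{theorem}

\begin{proof}
Let $\kappa\ge\aleph_\omega$, and let $o\in X$ be the zero sequence. Put $H_o=H$ and $H_x=0$ for $x\ne o$, so that $A_\alpha=\Z\times\Z[H]$ for all $\alpha$. By Theorem 1, $R=\Lambda_0$ satisfies (P). Since $\Pi_o=0$, formula \eqref{stalk} gives $R(o)=G_0$.
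\end{proof}

Recall that a noetherian local ring $B$ is \emph{unmixed} if $\dim\widehat B/\mathfrak q=\dim B$ for each associated prime $\mathfrak q$ of its completion $\widehat B$. For example, every complete noetherian local domain is unmixed and has a dualizing complex.

\begin{corollary}
Let $B$ be a Cohen--Macaulay ring of finite Krull dimension with a canonical module, or an unmixed noetherian local ring with a dualizing complex. Then $B$ is a localization of a ring $R$ that satisfies (P). If $B$ is not Gorenstein, then $R$ satisfies neither (F) nor (I). If $B$ is of the first kind and $2$ is invertible in $B$, then $R$ can be chosen with all its local rings noetherian.
\end{corollary}

\begin{proof}
Suppose first that $B$ is Cohen--Macaulay with canonical module $\omega$. Apply Theorem 3 to $G=B\ltimes\omega$, graded by $\Z/2$ with $\omega$ in degree $1$. Then $R(o)=B$.

For $y\ne o$ we can write $\Pi_y=\langle t\rangle\oplus\Pi'$, where $t$ has degree $1$ and $\Pi'=\ker(\deg)$ is an elementary abelian $2$-group. By \eqref{stalk}, $R(y)=(B\oplus\omega t)[\Pi']\cong G[\Pi']$. If $2$ is invertible, this is the ring of locally constant functions from the character group of $\Pi'$ to $G$. Its local rings are then local rings of $G$, so all local rings of $R$ are noetherian.

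Suppose next that $B$ is an unmixed local ring with a dualizing complex. By the first case we may assume that $\dim B>0$. We use two results of Kawasaki \cite[Theorem 1.1 and Corollary 1.4]{Kawasaki}. First, a noetherian ring with a dualizing complex is a quotient of a Gorenstein ring of finite Krull dimension. Second, an unmixed local ring of positive dimension with Cohen--Macaulay formal fibres has an ideal whose Rees algebra is Cohen--Macaulay.

By the first result, $B$ is a quotient of a Gorenstein local ring $Q$. In particular its formal fibres are Cohen--Macaulay. By the second, there is a Cohen--Macaulay Rees algebra $C=\bigoplus_{n\ge0}\mathfrak b^n$ with $C_0=B$. The ring $C$ has connected spectrum, and it is a graded quotient of a polynomial ring $Q'=Q[t_1,\dots,t_r]$. So $\Ext^j_{Q'}(C,Q')$ is nonzero for just one $j$, and this module is a finitely generated graded canonical module $\omega$ of $C$. Shift its grading so that it lies in positive degrees. By (e), $G=C\ltimes\omega$ is a $\Z$-graded Gorenstein ring of finite Krull dimension with $G_0=B$. So Theorem 3 applies.

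Finally, if $R$ satisfies (I) or (F), then $B$ satisfies (F) by Lemma 1. In both cases $B$ has a dualizing complex, so it is Gorenstein by (a) and (b).
\end{proof}

\section{rings of small cardinality}

The cardinal $\aleph_\omega$ entered only through Proposition 2. We show now that it cannot be lowered. The same threshold occurs in \cite[Theorems B and D]{ZD} for the comparison of Gorenstein projective and Gorenstein flat modules.

\begin{proposition}
Let $R$ be a ring that satisfies (P), and let $R'$ be a localization of $R$ that has finite projective dimension over $R$. Then $R'$ satisfies (P). If $|R|<\aleph_\omega$, this applies to every localization of $R$.
\end{proposition}

\begin{proof}
Let $T$ be an acyclic complex of projective $R'$-modules, and let $Y$ be a projective $R'$-module. Choose $P$ as in Lemma 2. The complex $P$ is totally acyclic, and $Y$ has finite projective dimension over $R$. Induction on this dimension shows that $\Hom_R(P,Y)$ is acyclic. But $\Hom_R(P,Y)\cong\Hom_{R'}(R'\otimes_RP,Y)$, which is homotopy equivalent to $\Hom_{R'}(T,Y)$. So $T$ is totally acyclic.

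If $|R|\le\aleph_m$ with $m$ finite, then every flat $R$-module has projective dimension at most $m+1$, by Gruson and Jensen \cite[7.10]{GJ}. This gives the last statement.
\end{proof}

Let $B=\mathbb Q[u,v]/(u,v)^2$, and let $G=B\ltimes\Hom_{\mathbb Q}(B,\mathbb Q)$ with its grading by $\Z/2$. For an infinite cardinal $\kappa$ let $R_\kappa$ be the degree zero part of
\[
G\otimes\bigotimes_{\alpha<\kappa}\bigl(\Z\times\Z[\Z/2]\bigr).
\]
This ring has cardinality $\kappa$. The computation of the rings $R(y)$ in the proof of Corollary 2 does not depend on $\kappa$. It shows that one local ring of $R_\kappa$ is $B$ and that all the others are isomorphic to $G$.

\begin{theorem}
The ring $R_\kappa$ never satisfies (F) or (I). The following are equivalent:\\
1. $R_\kappa$ satisfies (P).\\
2. $\kappa\ge\aleph_\omega$.\\
In particular, $\aleph_\omega$ is the least cardinality of a commutative ring that satisfies (P) and has a localization that does not.
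\end{theorem}

\begin{proof}
By Lemma 5, the localization $B$ of $R_\kappa$ does not satisfy (P). So the first statement follows from Lemma 1 and the implications (I) $\Rightarrow$ (F) $\Rightarrow$ (P).\\
2. $\Rightarrow$ 1. This is a case of Theorem 1.\\
1. $\Rightarrow$ 2. If $\kappa<\aleph_\omega$, then $B$ would satisfy (P) by Proposition 3.\\
The last statement follows from Proposition 3 and the case $\kappa=\aleph_\omega$.
\end{proof}

\begin{corollary}
Let $\kappa=2^{\aleph_0}$. If ZFC is consistent, then it does not decide whether every acyclic complex of projective $R_\kappa$-modules is totally acyclic.
\end{corollary}

\begin{proof}
By Theorem 4 the statement is equivalent to $2^{\aleph_0}\ge\aleph_\omega$. Each of $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_0}=\aleph_{\omega+1}$ is consistent with ZFC (see \cite[Chapters 13--15]{Jech}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
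W. Bruns and J. Herzog.
\newblock {\em Cohen--Macaulay rings}, revised edition.
\newblock Cambridge University Press, 1998.

\bibitem{CK}
L.W. Christensen and K. Kato.
\newblock Totally acyclic complexes and locally Gorenstein rings.
\newblock {\em J. Algebra Appl.}, 17, 2018. arXiv:1702.02986.

\bibitem{DKLT}
W. Dicks, P.H. Kropholler, I.J. Leary and S. Thomas.
\newblock Classifying spaces for proper actions of locally finite groups.
\newblock {\em J. Group Theory}, 5(4):453--480, 2002.

\bibitem{EJ}
E.E. Enochs and O.M.G. Jenda.
\newblock {\em Relative Homological Algebra}.
\newblock Walter de Gruyter, 2000.

\bibitem{EFI}
S. Estrada, X. Fu and A. Iacob.
\newblock Totally acyclic complexes.
\newblock {\em J. Algebra}, 470:300--319, 2017. Cited with the numbering of the March 2016 version of arXiv:1603.03850.

\bibitem{GJ}
L. Gruson and C.U. Jensen.
\newblock Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$.
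\newblock {\em Lecture Notes in Mathematics}, 867:234--294, Springer, 1981.

\bibitem{IK}
S. Iyengar and H. Krause.
\newblock Acyclicity versus total acyclicity for complexes over noetherian rings.
\newblock {\em Doc. Math.}, 11:207--240, 2006.

\bibitem{Jech}
T. Jech.
\newblock {\em Set Theory}, third edition.
\newblock Springer, 2003.

\bibitem{Kawasaki}
T. Kawasaki.
\newblock On arithmetic Macaulayfication of Noetherian rings.
\newblock {\em Trans. Amer. Math. Soc.}, 354(1):123--149, 2002.

\bibitem{MS}
D. Murfet and S. Salarian.
\newblock Totally acyclic complexes over noetherian schemes.
\newblock {\em Adv. Math.}, 226:1096--1133, 2011.

\bibitem{Neeman}
A. Neeman.
\newblock The homotopy category of flat modules, and Grothendieck duality.
\newblock {\em Invent. Math.}, 174(2):255--308, 2008.

\bibitem{SS}
J. \v Saroch and J. \v S\v tov\'\i\v cek.
\newblock Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules.
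\newblock {\em Selecta Math. (N.S.)}, 26(2), Paper No. 23, 2020.

\bibitem{WLHZ}
J. Wang, Y. Li, J. Hu and H. Zhu.
\newblock Totally acyclic complexes and homological invariants over arbitrary rings.
\newblock Preprint, arXiv:2506.23277.

\bibitem{Zhang}
C. Zhang.
\newblock Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$.
\newblock Preprint, arXiv:2608.17748.

\bibitem{ZD}
X. Zhang and G. Dai.
\newblock Ext-orthogonality and Gorenstein modules.
\newblock Preprint, arXiv:2612.42569.

\end{thebibliography}

\end{document}
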